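# The exact price of universal decoding over discrete memoryless channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elkayam and Feder show that one decoder can match a whole family of decoding metrics up to a subexponential factor. They ask for the sharp minimax regret and for the operational price of universality. We determine the pointwise minimax factor exactly for every family. For constant-composition random codes over an unknown discrete memoryless channel (DMC), we answer both questions with sharp constants. With $k=(|\mathcal X|-1)(|\mathcal Y|-1)-1\ge1$, the best achievable worst-case ratio to the maximum-likelihood (ML) error probability is $(A_*(R)+o(1))(n/4\pi)^{k/2}$. Here $A_*(R)$ is the largest Fisher area of a level surface of mutual information, with fixed marginals and level at least $R$.

## 1. Previous work and results

Draw $M\ge2$ codewords independently from a prior $Q$. For a metric $m$ and a family $\mathcal M$ of metrics, put
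$$p_m(x,y)=Q\{x':m(x',y)\ge m(x,y)\},\qquad p_*=\inf_{m\in\mathcal M}p_m .$$
Write $P_e(W,\cdot)$ for the ensemble-average error probability on a channel $W$. For metric decoders, ties count as errors.

The known bounds on the factor lost by a universal decoder are as follows.

- Feder and Lapidoth [1] merge $K$ decoders at a cost of a factor $K$.
- Merhav [2] loses twice the number of classes of inputs on which all the metrics tie.
- Elkayam and Feder [3] use the metric $-p_*$ and lose $\sup_y\Gamma(y)$, where $\Gamma(y)=\mathbb E_Q[1/p_*(X,y)]$.
- The main theorem of Elkayam and Feder [4] assumes that $K$ metrics satisfy $\min_jp_{m_j}\le sp_*$. It loses $sK(1+n^2)$ and a negligible additive term. A remark there removes the factor $1+n^2$.

The paper [4] leaves two problems open. The first is to find the fixed-output minimax regret at the scale $(\log n)/n$, with sharp constants. The second is to find the *operational* price, measured by actual error probabilities, to which its converse does not apply.

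### Arbitrary families

Allow arbitrary alphabets and priors, with $p_*$ measurable. Define
$$G_y(t)=Q\{x:p_*(x,y)\le t\},\qquad \kappa(y)=\sup_{t>0}\frac{G_y(t)}t,\qquad \kappa=\sup_y\kappa(y).$$

**Theorem 1.** The least $C$ for which some metric $m'$ satisfies $p_{m'}(\cdot,y)\le Cp_*(\cdot,y)$ is $\kappa(y)$, and $m'=-p_*$ attains it. If $\kappa<\infty$, then for every channel and every $M$,
$$P_e(W,-p_*)\le\kappa\inf_{m\in\mathcal M}P_e(W,m).$$
Moreover $\kappa(y)\le\Gamma(y)$, and $\kappa\le sK$ under the hypothesis of [4] stated above.

Thus the minimax regret is exactly $n^{-1}\log\kappa(y)$. This theorem is elementary. The main results are the next two.

### Discrete memoryless channels

From now on, except in the proof of Theorem 1, the alphabets are finite and
$$d=(|\mathcal X|-1)(|\mathcal Y|-1)\ge2,\qquad k=d-1 .$$
The prior is uniform on a type class $P_n$, where $P_n\to P>0$. The family $\mathcal M$ consists of all real additive metrics. Logarithms are natural.

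Let $\Delta$ be the simplex of joint distributions and $\Delta^\circ$ its strictly positive part. Let $I$ denote mutual information. For a distribution $q$ on $\mathcal Y$ and $r>0$, the set
$$S_{q,r}=\{V\in\Delta^\circ:V_X=P,\ V_Y=q,\ I(V)=r\}$$
is empty or a smooth $k$-dimensional surface. Let $\sigma_{q,r}$ be its area measure in the Fisher metric $|z|_V^2=\sum z_{ab}^2/V_{ab}$, and let $\sigma_{q,0}=0$. Put
$$A(q,r)=\sigma_{q,r}(\Delta),\qquad A_*(R)=\max_{q,\ r\ge R}A(q,r).$$
We will see that $A$ is finite and continuous. Note that $A_*(R)>0$ whenever $R<\max_{V_X=P}I(V)$.

**Theorem 2 (sharp regret).** If the type of $y_n$ tends to $q$, then
$$\frac{\kappa(y_n)}{(n/2\pi)^{k/2}}\to\max_rA(q,r),\qquad \frac{\Gamma(y_n)}{n\,(n/2\pi)^{k/2}}\to\int_0^\infty A(q,r)\,dr .$$
Also $\kappa\sim A_*(0)(n/2\pi)^{k/2}$.

Now let $M=\lceil e^{nR}\rceil$, and let $P_e^*(W)$ be the optimal (ML) error probability. The operational price is the competitive minimax ratio of Feder and Merhav [5],
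$$\Pi_n(R)=\inf_{\mathcal D}\ \sup_{W\text{ a DMC}}\frac{P_e(W,\mathcal D)}{P_e^*(W)} .$$
Here $\mathcal D$ ranges over all functions of the codebook and the output, including randomized ones.

**Theorem 3 (operational price).** For every $R>0$,
$$\lim_{n\to\infty}\frac{\Pi_n(R)}{(n/4\pi)^{k/2}}=A_*(R).$$
For each $\eta>0$, one rate-independent sequence of metrics achieves a constant at most $A_*(R)+\eta$ at every rate.

The price remains $\Theta(n^{k/2})$ if $W$ is restricted to any open set of positive channels containing one whose critical rate exceeds $R$.

The critical rate of $W$ is $I(V)$, where $V$ minimizes $\mathrm{KL}(V\|P\times W)+I(V)$ subject to $V_X=P$.

For DMCs the bounds compare as follows.

| Bound | Order of the factor | $2\times3$ channels |
|---|---|---|
| DMC corollary of [4] | $n^{3\lvert\mathcal X\rvert\lvert\mathcal Y\rvert+\lvert\mathcal X\rvert+1}$ | $n^{21}$ |
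| Merhav [2] | $n^{d}$ | $n^2$ |
| $\Gamma$ of [3], evaluated in Theorem 2 | $n^{(d+1)/2}$ | $n^{3/2}$ |
| Theorem 3, with matching converse | $n^{(d-1)/2}$ | $n^{1/2}$ |

I know of no earlier lower bound showing that $\Pi_n(R)$ is unbounded. In the excluded case $d=1$ there are only two nontrivial additive rankings, so $\kappa\le2$. Theorems 2 and 3 are claimed only for the constant-composition ensemble.

**Related ideas.** Theorem 2 resembles Rissanen's formula [6], with area in place of volume. Kosut and Sankar [7] found a similar saving of one dimension in source coding without prefix constraints. The change from $2\pi$ to $4\pi$ also occurs in minimax Rényi redundancy [8]. Giving priority to an exceptional set follows Xie and Barron [9]. Lemma 6 is a discrete form of the Macbeath-region argument for floating bodies [10].

## 2. Proof of Theorem 1

Every metric satisfies $Q\{p_m(\cdot,y)\le t\}\le t$, the usual property of a p-value. If $p_{m'}\le Cp_*$, it follows that $G_y(t)\le Q\{p_{m'}\le Ct\}\le Ct$. Hence $C\ge\kappa(y)$.

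Conversely, $m'=-p_*$ has $p_{m'}=G_y(p_*)\le\kappa(y)p_*$. At points where $p_*=0$, this follows by letting $t\downarrow0$.

The conditional error probability of a metric $m$ is $\varphi(p_m)$, where
$$\varphi(p)=1-(1-p)^{M-1}.$$
This function is increasing and concave with $\varphi(0)=0$, and $\kappa\ge1$. Hence $\varphi(p_{m'})\le\kappa\varphi(p_m)$, and we take expectations. The last two claims follow from Markov's inequality and the union bound. ∎

## 3. Local estimates

Constants $c,C>0$ do not depend on $n$. Statements about sequences also apply along subsequences, so they give uniform statements by compactness.

A *table* is a nonnegative integer matrix $N$ with row sums $nP_n$. A *fibre* is the set of tables with given column sums. It has at most $(n+1)^d$ elements. Given $y$, the joint counts of a random codeword and $y$ have the hypergeometric law $\mu(N)\propto1/\prod N_{ab}!$ on a fibre. Stirling's formula gives
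$$\log\mu(N)=-nI(N/n)+O(\log n),\qquad \mu(N)\sim a(N/n)\,n^{-d/2}e^{-nI(N/n)}.\tag{1}$$
The first estimate is uniform over all tables. The second is uniform on compact subsets of $\Delta^\circ$, with $a$ positive and continuous.

Additive metrics are the linear functions of $N$. So $p_*$ is Tukey's half-space depth within the fibre:
$$D(N)=\min\{\mu(H):H\text{ a closed half-space containing }N\}\ \ge\ \mu(N)\ \ge\ |\mathcal X|^{-n}.$$

Let $E$ be the $d$-dimensional space of real matrices with zero row and column sums. Let $\Lambda$ be its integer lattice. For $V\in\Delta^\circ$, the derivative of $I$ along $E$ is
$$g_V(z)=\sum z_{ab}\log V_{ab}.$$
This functional is zero only when $I(V)=0$. Let $|g_V|$ be its dual norm and $\gamma_V$ the covolume of $\Lambda$, both for $|\cdot|_V$. Put
$$c_n(V)=\frac{(2\pi n)^{k/2}}{\gamma_V|g_V|}.$$

Define the *span* $h(V)$ to be $h$ if $g_V(\Lambda)=h\mathbb Z$ with $h>0$, and $0$ if $g_V(\Lambda)$ is dense. Set $h(V)=\infty$ if $g_V=0$ or $V\notin\Delta^\circ$. We need two facts.

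- The set $\{h<\varepsilon\}$ is open. It consists of the $V\in\Delta^\circ$ for which $0<g_V(z)<\varepsilon$ for some $z\in\Lambda$.
- We have $h=0$ almost everywhere for each $\sigma_{q,r}$. Indeed, since $d\ge2$, a positive span forces $g_V(z)=0$ for some nonzero $z\in\Lambda$. At such a point $z$ is tangent to $S_{q,r}$, and the derivative of $V\mapsto g_V(z)$ along $z$ is $|z|_V^2>0$. So each of these countably many equations defines a null set.

Fix $V$ with $h=h(V)<\infty$. Let $\mathrm{pr}$ be the $|\cdot|_V$-orthogonal projection of $E$ onto $\ker g_V\cong\mathbb R^k$. Given functionals $g_n\to g_V$, use the coordinates
$$L_n(z)=(u,v)=\big(g_n(z),\ n^{-1/2}\,\mathrm{pr}\,z\big).$$
When $(u,v)$ is bounded, $|z|_V^2/n=|v|^2+o(1)$.

**Lemma 4.** For any $z_n\in E$, let $\lambda_n$ put mass $\gamma_V|g_V|n^{-k/2}$ at each point of $L_n(z_n+\Lambda)$. For large $n$, the $\lambda_n$-masses of unit balls are uniformly bounded. Every vague subsequential limit has the form $\lambda=\lambda_v(du)\,dv$. If $h=0$, then $\lambda_v$ is Lebesgue measure. Otherwise $\lambda_v$ is $h$-periodic with mass $h$ per period.

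*Proof.* Let $F$ be a fundamental parallelepiped of $\Lambda$. The tile $L_n(F)$ has bounded diameter and volume $(1+o(1))\gamma_V|g_V|n^{-k/2}$. This gives the uniform bound. It also shows that $\lambda_n$, convolved with the uniform law on $L_n(F)$, is $1+o(1)$ times Lebesgue measure.

In the limit, $\lambda*\alpha$ is Lebesgue measure for a probability measure $\alpha$ on the $u$-axis. Moreover $\lambda$ is invariant under translation by $(g_V(z),0)=\lim L_n(z)$, for each $z\in\Lambda$.

If $h=0$, these translations are dense in the axis, so $\lambda=\lambda*\alpha$. If $h>0$, then $\lambda([s,s+h)\times B)$ does not depend on $s$. Convolution with $\alpha$ therefore leaves it unchanged, so it equals $h\,\mathrm{vol}(B)$. Disintegrate in $v$. ∎

Summing over periods gives, for $s>0$ and real $b$,
$$e^{-sh}\,\frac{e^{-sb}}s\le\int_{u>b}e^{-su}d\lambda_v\le\int_{u\ge b}e^{-su}d\lambda_v\le e^{sh}\,\frac{e^{-sb}}s.\tag{2}$$

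Now let $x_n$ be real matrices with the margins of a fibre, with $x_n/n\to V$. Take $g_n=g_{x_n/n}$ and $z=N-x_n$. We call these the *coordinates centred at $x_n$*. Put
$$B_n=c_n(V)\,a(V)\,n^{-d/2}e^{-nI(x_n/n)}.$$
Combining (1) with the identity $nI(N/n)=nI(x_n/n)+u+n\,\mathrm{KL}(N/n\|x_n/n)$ gives
$$\begin{aligned}c_n(V)\mu(N)&\sim B_ne^{-u-|z|_V^2/2n}&&\text{if }|z|_V=O(\sqrt n),\\ c_n(V)\mu(N)&\le CB_ne^{-u-c|v|^2}&&\text{for all }N.\end{aligned}\tag{3}$$
The second line uses Pinsker's inequality. When $N/n$ is far from $V$, the divergence term absorbs the polynomial error in (1).

Hence, along a subsequence, $\mu/B_n$ converges vaguely to
$$\omega=(2\pi)^{-k/2}e^{-u-|v|^2/2}\lambda .$$
By (3) and Lemma 4, the measures $\mu/B_n$ are bounded and tight on each region $\{u\ge-L\}$.

**Lemma 5.** If $N_n/n\to V$ and $h=h(V)<\infty$, then every limit point of $D(N_n)/(c_n(V)\mu(N_n))$ lies in $[e^{-h},e^h]$.

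*Proof.* Centre at $N_n$, so that $B_n\sim c_n(V)\mu(N_n)$. The half-space $\{u\ge0\}$ and (2) give the upper bound.

For the lower bound, take minimizing half-spaces with $N_n$ on their boundary. In the coordinates $(u,v)$, a subsequence converges to $\{bu+\langle w,v\rangle\ge0\}$ with $(b,w)\ne0$. The lower limit of $D(N_n)/B_n$ is at least the $\omega$-mass of the interior of this half-space. That mass is infinite if $b\le0$. If $b>0$, then by (2) it is at least
$$e^{-h}(2\pi)^{-k/2}\int e^{\langle w,v\rangle/b-|v|^2/2}dv\ge e^{-h}.\qquad∎$$

## 4. Estimates valid up to the boundary

A *cell* is a class of tables in one fibre that share the values $\lfloor8\sqrt{N_i}\rfloor$ at all positions $i\in\mathcal X\times\mathcal Y$. The constants in this section depend only on the alphabet sizes.

**Lemma 6.** For every cell $\mathcal C$ and every $t>0$, we have $\mu(\mathcal C\cap\{D\le t\})\le Ct$.

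*Proof.* Let $N$ maximize $\mu$ on $B=\mathcal C\cap\{D\le t\}$. If $N+z\in B$, then $|z_i|\le\sqrt{N_i}/2$ for all $i$. So $N-z$ is a table, and
$$\frac{(N_i+z_i)!\,(N_i-z_i)!}{N_i!^2}=\prod_{l=1}^{|z_i|}\Big(1+\frac{|z_i|}{N_i-|z_i|+l}\Big)\le e^{1/2}.$$
Therefore $\mu(N-z)\ge c\mu(N)^2/\mu(N+z)\ge c\mu(N+z)$, with $c\le1$.

Any half-space containing $N$ contains $N+z$ or $N-z$. As $N+z$ runs over $B$, each table arises in this way at most twice. Hence $t\ge D(N)\ge c\mu(B)/2$. ∎

Call $N$ *relevant* for $t$ if $t(n+1)^{-d}\le\mu(N)\le t$. The tables with $D\le t$ that are not relevant have total mass at most $t$.

View matrix positions as the edges of the complete bipartite graph on $\mathcal X$ and $\mathcal Y$. Assign to each table a maximum-weight spanning tree $\tau$. The $d$ entries $x=(N_i)_{i\notin\tau}$ are affine coordinates on the fibre.

**Lemma 7.** Fix a fibre, $t$, $\tau$, and a cube of side $\rho$ in $\mathbb R^d$. Consider the relevant tables with tree $\tau$ for which $(\sqrt{N_i/n})_{i\notin\tau}$ lies in the cube. They meet at most
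$$C\big[(\rho\sqrt n+1)^k+(\log n)^{2d}\big]$$
cells.

*Proof.* **Reduction to boxes.** Give such a table the index $l=(\lfloor8\sqrt{N_i}\rfloor)_{i\notin\tau}$. Changing $x_i$ by one changes the entries on its fundamental cycle by $\pm1$. All those entries are at least $N_i$, by maximality of $\tau$. So two of our tables with the same index differ by at most $d\sqrt{N_j}/2$ in each entry $j$. Each index therefore accounts for $O(1)$ cells. It remains to count the boxes $\prod_i[l_i^2/64,(l_i+1)^2/64]$ that occur.

Let $\psi(s)=(1+s)\log(1+s)$ for $s\ge0$ and $\psi(s)=s$ for $s<0$. The function $\Psi(x)=\sum_j\psi(N_j(x))$, summed over all positions, is convex and $C^1$ on $\mathbb R^d$. On tables it equals $-\log\mu+\text{const}+O(\log n)$. So relevant tables lie in a shell $\{s_0\le\Psi\le s_1\}$ with $s_1-s_0\le C\log n$.

A box meeting the shell either lies inside it, or meets the boundary of one of the convex sets $\{\Psi<s_0\}$ and $\{\Psi\le s_1\}$.

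**Boxes meeting a convex boundary.** In each box choose a boundary point and an outer normal there. Choose $\varsigma\in\{\pm1\}^d$ agreeing with the signs of that normal. Two boxes with the same $\varsigma$ cannot have $l'-l=j\varsigma$ with $j\ge2$, since the second point would lie strictly beyond the supporting hyperplane at the first. The possible indices are covered by $C(\rho\sqrt n+1)^{d-1}$ lines of direction $\varsigma$. Each line carries at most two boxes with this sign vector. This gives the first term.

**Boxes inside the shell.** By convexity, the centre $x$ of such a box satisfies $|\partial_i\Psi(x)|\le C\log n/(1+l_i)$. Sort the boxes into $O((\log n)^d)$ classes by the dyadic sizes of the numbers $1+l_i$. The function $\Psi-\sum_{i\notin\tau}\psi(x_i)$ is convex, and $\psi''(s)=1/(1+s)$ for $s>0$. So two centres in one class satisfy
$$c|l-l'|^2\le\langle\nabla\Psi(x)-\nabla\Psi(x'),x-x'\rangle\le C|l-l'|\log n .$$
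Each class therefore has $O((\log n)^d)$ boxes. ∎

## 5. The area law and Theorem 2

**Proposition 8.** Take fibres with column types $q_n\to q$, and $t_n\in(0,1]$ with $-n^{-1}\log t_n\to r<\infty$. Then
$$\nu_n:=\Big(\frac{2\pi}n\Big)^{k/2}\frac1{t_n}\sum_{D(N)\le t_n}\mu(N)\,\delta_{N/n}\ \longrightarrow\ \sigma_{q,r}$$
weakly on $\Delta$. The measures $\sigma_{q,r}$ are finite and weakly continuous in $(q,r)$.

*Proof.* Tables that are not relevant contribute $O(n^{-k/2})$. By Lemmas 6 and 7, the total masses are bounded. By (1), every subsequential limit is supported on $\{V_X=P,\ V_Y=q,\ I=r\}$.

**No mass reaches the boundary.** Split the relevant part of $\nu_n$ according to the tree $\tau$, and pass to subsequential limits $\nu^\tau$. On the support of $\nu^\tau$, the tree $\tau$ has maximum weight. By Lemmas 6 and 7, an open cube of side $\rho$ in the coordinates $(\sqrt{V_i})_{i\notin\tau}$ has $\nu^\tau$-mass at most $C\rho^k$.

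Every tree edge lies on some fundamental cycle. So a point of the support with a zero entry has $V_i=0$ for some $i\notin\tau$. Fix this $i$. In the coordinates $(V_j)_{j\notin\tau,\,j\ne i}$, such points form a compact subset of $\mathbb R^k$. This subset meets every line at most twice, because $I$ is strictly convex when both marginals are fixed.

The subset is therefore Lebesgue-null, and so is its image under coordinatewise square roots. Covering the image by cubes with $\sum\rho^k$ arbitrarily small shows that it has no $\nu^\tau$-mass.

This settles the case where $q$ has a zero entry. If $r=0$, the support is at most one point, and the cube bound again gives mass zero.

**The interior.** Let $q>0$, $r>0$ and $f\in C_c(\Delta^\circ)$. Define $r_n$ by $t_n=n^{-1/2}e^{-nr_n}$. Let $S_n$ be the surface with marginals $P_n,q_n$ and $I=r_n$, and let $\sigma_n$ be its Fisher area measure.

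By the implicit function theorem, near the support of $f$ the surfaces $S_n$ converge to $S_{q,r}$ locally as $C^2$ graphs. Relevant tables there have $N/n$ within $O(n^{-1}\log n)$ of $S_n$.

Choose a continuous, compactly supported $\chi\ge0$ with $\int_{\mathbb R^k}\chi(|v|)dv=1$. The quantity
$$n^{k/2}\int\chi\big(|N-nU|_U/\sqrt n\big)\,\sigma_n(dU)$$
is bounded for $N/n$ near the support of $f$. It tends to $1$ uniformly over the relevant tables there. Consequently $\nu_n(f)=\int fJ_n\,d\sigma_n+o(1)$, where
$$J_n(U)=\frac{(2\pi)^{k/2}}{t_n}\sum_{D(N)\le t_n}\mu(N)\,\chi\big(|N-nU|_U/\sqrt n\big).$$
This sum involves $O(1)$ cells, so $J_n$ is bounded by Lemma 6.

Suppose $U_n\in S_n$ tends to $V$ with $h(V)=0$, and centre at $nU_n$. Then $B_n/t_n$ is a constant $\beta>0$. By Lemma 5 and (3), on the range of the sum,
$$D(N)/t_n\sim\beta e^{-u-|z|_V^2/2n}.$$
In particular $u$ is bounded below there, so tightness applies. Lemma 4 gives
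$$J_n(U_n)\to\iint\beta e^{-u-|v|^2/2}\,\mathbf 1\{\beta e^{-u-|v|^2/2}\le1\}\,\chi(|v|)\,du\,dv=1 .$$
Since $h=0$ almost everywhere, bounded convergence in the graph charts gives $\nu_n(f)\to\sigma_{q,r}(f)$. This proves convergence and finiteness.

**Continuity.** Let $(q_j,r_j)\to(q,r)$. Choose increasing $n_j$, with fibres and thresholds whose parameters are within $1/j$ of $(q_j,r_j)$, such that $\nu_{n_j}$ is within $1/j$ of $\sigma_{q_j,r_j}$ in a metric for weak convergence. Then $\nu_{n_j}\to\sigma_{q,r}$, so $\sigma_{q_j,r_j}\to\sigma_{q,r}$. ∎

**Proof of Theorem 2.** We have $G_{y_n}(t_n)/t_n=(n/2\pi)^{k/2}\nu_n(\Delta)$. The supremum defining $\kappa(y)$ is attained in $[|\mathcal X|^{-n},1]$. Proposition 8 and compactness give both statements about $\kappa$. For $\Gamma$, apply bounded convergence to
$$\Gamma(y)=1+n\int_0^{\log|\mathcal X|}e^{nr}G_y(e^{-nr})\,dr.\qquad∎$$

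## 6. Theorem 3: achievability

For any decoder, let $\mathrm{err}(x,y)$ be its error probability given the transmitted word $x$ and the output $y$. It does not depend on the channel, and
$$P_e(W,\mathcal D)=\sum_{x,y}Q(x)W^n(y|x)\,\mathrm{err}(x,y).$$

Fix $y$ and a set $B$ of inputs. The sum $\sum_{x\in B}Q(x)(1-\mathrm{err}(x,y))$ equals $1/M$ times the probability that the word decoded from $y$ and an independent codebook lies in $B$. That probability is at most $1-(1-Q(B))^M$. Hence
$$\sum_{x\in B}Q(x)\,\mathrm{err}(x,y)\ge\Phi(Q(B)),\qquad\Phi(t):=\int_0^t\varphi(p)\,dp .\tag{4}$$
Equality holds for the ML decoder when $B$ is a superlevel set of the likelihood.

For a positive DMC, these superlevel sets are half-spaces of tables. Writing the likelihood as the integral of their indicators gives
$$\frac{P_e(W,\mathcal D)}{P_e^*(W)}\le\sup_{y,\,H:\ \mu(H)>0}\frac{\sum_{x\in H}Q(x)\,\mathrm{err}(x,y)}{\Phi(\mu(H))}.\tag{5}$$
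By continuity in $W$, this holds for all DMCs.

**The decoder.** Fix $0<\varepsilon<2^{-k/2-1}$. The set $Z=\{h\ge\varepsilon\}$ is closed and is null for every $\sigma_{q,r}$. It has a closed neighbourhood $Z'$ with $\sigma_{q,r}(Z')\le\varepsilon^2$ for all $(q,r)$. Otherwise compactness and weak continuity would produce a pair with $\sigma_{q,r}(Z)\ge\varepsilon^2$.

Decode to the codeword whose table minimizes
$$D'(N)=\begin{cases}\varepsilon D(N),&N/n\in Z',\\ D(N),&\text{otherwise.}\end{cases}$$
This rule does not depend on $R$. By Proposition 8, uniformly over fibres and over $s\le\varepsilon/(M-1)$,
$$\begin{aligned}\mu\{D'\le s\}&\le\mu\{D\le s\}+\mu\{D\le s/\varepsilon,\ N/n\in Z'\}\\&\le(A_*(R)+\varepsilon+o(1))\,(n/2\pi)^{k/2}s.\end{aligned}\tag{6}$$

**Lemma 9.** Uniformly over fibres and half-spaces $H$ with $t=\mu(H)>0$,
$$\sum_{N\in H}\mu(N)D'(N)\le\big(e^{5\varepsilon}2^{-k/2}+o(1)\big)\,t^2/2 .$$

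*Proof.* Take any sequence of fibres and half-spaces. Let $x_n$ minimize $I(x/n)$ over the nonnegative real matrices in $H$ with the given margins. Pass to a subsequence with $x_n/n\to V$. Note that $D\le t$ on $H$.

*Case $V\in Z$.* By integrality of bipartite flow polytopes, $x_n$ is a convex combination of tables whose entries are within $1$ of its own. One of them lies in $H$, so $t\ge e^{-nI(x_n/n)-o(n)}$. For $N\in H$, strong convexity gives
$$I(N/n)\ge I(x_n/n)+\tfrac12\|(N-x_n)/n\|_2^2 .$$
So by (1), $N/n$ concentrates at $V$ under $\mu(\cdot\mid H)$. Since $Z'$ is a neighbourhood of $V$, the sum is at most $(\varepsilon+o(1))t^2$. This suffices by the choice of $\varepsilon$.

*Case $V\notin Z$.* For large $n$, the matrix $x_n$ is positive and $g_{x_n/n}\ne0$. The Lagrange condition shows that $H=\{u\ge0\}$ in the coordinates centred at $x_n$. By (2) and tightness,
$$(e^{-\varepsilon}-o(1))B_n\le t\le CB_n.$$
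Use Lemma 5 and (3) on bounded regions of $(u,v)$. Outside them, use $D\le t$ and tightness. Along a further subsequence,
$$\limsup B_n^{-2}\sum_{N\in H}\mu(N)D(N)\le e^{\varepsilon}(2\pi)^{-k/2}\int_{u\ge0}e^{-2u-|v|^2}d\lambda\le e^{3\varepsilon}\,2^{-k/2}/2 .$$
Since $D'\le D$, the lemma follows. ∎

We now bound the ratio in (5), with $t=\mu(H)$.

If $(M-1)t>\varepsilon$, concavity of $\varphi$ gives $\Phi(t)\ge t(1-e^{-\varepsilon})/2$. The ratio is then $O(1)$.

If $(M-1)t\le\varepsilon$, then $\Phi(t)\ge(1-\varepsilon)(M-1)t^2/2$. At a table $N\in H$, the union bound gives $\mathrm{err}\le(M-1)\mu\{D'\le D'(N)\}$. Since $D'(N)\le t$, we may apply (6) and then Lemma 9.

Together the two cases give
$$\limsup_n\ (n/4\pi)^{-k/2}\sup_W\frac{P_e(W,-D')}{P_e^*(W)}\le\frac{e^{5\varepsilon}}{1-\varepsilon}\,(A_*(R)+\varepsilon).$$
As $\varepsilon\to0$, the right side tends to $A_*(R)$ uniformly in $R$. ∎

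## 7. Theorem 3: converse

We average over channels parametrized by their dominant error type. For $V\in\Delta^\circ$ define
$$W_V(b|a)\ \propto\ V_{ab}^2/V_Y(b).$$
Let $\mathcal V=\{V\in\Delta^\circ:V_X=P\}$, and define $\mathcal V_n$ likewise with $P_n$. Let $dq$ be Lebesgue measure on $|\mathcal Y|-1$ of the coordinates of $q$.

**Proposition 10.** Let $\mathcal O\subset\{V\in\Delta^\circ:I(V)>R\}$ be open and meet $\mathcal V$. Suppose that decoders $\mathcal D_n$ satisfy
$$P_e(W_V,\mathcal D_n)\le C_nP_e^*(W_V)\qquad\text{for all }V\in\mathcal O.\tag{7}$$
Then
$$\liminf_n\frac{C_n}{(n/4\pi)^{k/2}}\ge\frac{\iint\sigma_{q,r}(\mathcal O)^2\,dr\,dq}{\iint\sigma_{q,r}(\mathcal O)\,dr\,dq}>0 .$$

*Proof.* The spaces $\mathcal V$ and $\mathcal V_n$ have dimension $d'=d+|\mathcal Y|-1$. Rescaling rows identifies them, by maps that tend to the identity and preserve $g_V$. Normalize Lebesgue measure $dV$ so that the integer matrices with zero row sums have covolume one. The coarea formula on each set of fixed marginals gives, for Borel $B\subset\mathcal V$,
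$$\int_{B}\gamma_V|g_V|\,dV=\iint\sigma_{q,r}(B)\,dr\,dq.\tag{8}$$
In particular, $h=0$ almost everywhere on $\mathcal V$, and both integrals in the statement are positive.

**Step 1: a Gaussian kernel.** For $V\in\mathcal V_n$, let $\mathsf P_V(N)$ be the probability that the transmitted word and the output of $W_V$ have table $N$. Here $N$ ranges over all fibres, and $\mu(N)$ is its mass in its own fibre. Define
$$\zeta_n(V)=\sum_N\mathsf P_V(N)\mu(N),\qquad K_V(N)=\frac{\mathsf P_V(N)\mu(N)}{\zeta_n(V)}.$$
For $U_X=P_n$, direct substitution gives
$$\mathrm{KL}(U\|P_n\times W_V)+I(U)=2\,\mathrm{KL}(U\|V)-\mathrm{KL}(U_Y\|V_Y)+\text{const}(V).$$
The difference of divergences on the right is at least $\mathrm{KL}(U\|V)$.

Put $\xi=(N-nV)/\sqrt n$. Stirling's formula and Taylor expansion, as in (3), give
$$K_V(N)\le Cn^{-d'/2}e^{-c|\xi|_V^2},\qquad K_V(N)\sim n^{-d'/2}\phi_V(\xi)\quad\text{for bounded }\xi.\tag{9}$$
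Both hold uniformly for $V$ in compact subsets of $\Delta^\circ$. Here $\phi_V$ is the Gaussian probability density proportional to
$$\exp\Big(-|\xi|_V^2+\tfrac12\sum_b\xi_Y(b)^2/V_Y(b)\Big),$$
where $\xi_Y$ is the vector of column sums of $\xi$.

**Step 2: the ML error.** On $E$, the log-likelihood of $W_V$ acts as $2g_V$. So within a fibre,
$$\frac{\mathsf P_V(N+z)}{\mathsf P_V(N)}=e^{2g_V(z)}\,\frac{\mu(N+z)}{\mu(N)}.$$
Extend $\mu$ and $K_V$ by zero to integer matrices that are not tables. The union bound gives
$$\frac{P_e^*(W_V)}{M-1}\le\sum_N\sum_{\substack{z\in\Lambda\\ g_V(z)\ge0}}\mathsf P_V(N)\mu(N+z)=\zeta_n(V)\sum_{\substack{z\in\Lambda\\ g_V(z)\ge0}}e^{-g_V(z)}\sum_N\sqrt{K_V(N)K_V(N+z)} .$$

By (9), the last inner sum is at most $Ce^{-c|z|_V^2/n}$. Since $z_Y=0$, completing the square shows that it equals $e^{-|z|_V^2/4n}+o(1)$ when $|z|_V=O(\sqrt n)$.

Now apply Lemma 4, using $\int_{u\ge0}e^{-u-|v|^2/4}\,du\,dv=(4\pi)^{k/2}$. We obtain
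$$\frac{P_e^*(W_V)}{(M-1)\zeta_n(V)c_n(V)}\le\begin{cases}C&\text{uniformly on compact subsets of }\mathcal O,\\ 2^{k/2}+o(1)&\text{at each }V\text{ with }h(V)=0.\end{cases}\tag{10}$$

**Step 3: averaging the right side of (7).** Fix $\varepsilon>0$. Take an open set $\Omega$ with compact closure in $\mathcal O\cap\{h<\varepsilon\}$, and $f\in C_c(\mathcal O)$ with $\mathbf 1_\Omega\le f\le1$. Integrate (7) over $\mathcal V_n$ against
$$\frac{f(V)\,dV}{(M-1)\,\zeta_n(V)\,c_n(V)^2}.$$
Call the resulting left side $\mathcal L_n$. By (10), dominated convergence and (8),
$$\mathcal L_n\le(1+o(1))\,C_n\,(\pi n)^{-k/2}\iint\sigma_{q,r}(\mathcal O)\,dr\,dq .\tag{11}$$

**Step 4: the left side.** Let $\mathrm{err}(N)$ be the average of $\mathrm{err}(x,y)$ over the pairs with table $N$. Then
$$\mathcal L_n=\frac1{M-1}\sum_N\frac{\mathrm{err}(N)}{\mu(N)}\int\frac{K_V(N)f(V)}{c_n(V)^2}\,dV .$$
Substitute $V=N/n-\xi/\sqrt n$ and use (9). The integral is $(1+o(1))n^{-d'}c_n(N/n)^{-2}$, uniformly for $N/n\in\Omega$. On the same set, Lemma 5 gives $D(N)\ge(e^{-\varepsilon}-o(1))c_n(N/n)\mu(N)$. Therefore
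$$\mathcal L_n\ge\frac{e^{-2\varepsilon}-o(1)}{(M-1)\,n^{d'}}\sum_{N/n\in\Omega}\frac{\mu(N)\,\mathrm{err}(N)}{D(N)^2}.\tag{12}$$

Consider one fibre, with column type $q_n\to q$. Put $G(t)=\mu\{D\le t,\ N/n\in\Omega\}$. Write $D^{-2}=\int_D^\infty2t^{-3}dt$, and apply (4) averaged over the outputs of type $q_n$. The contribution of this fibre to the sum in (12) is at least
$$\int_0^\infty2t^{-3}\Phi(G(t))\,dt\ \ge\ n\int_R^\infty2e^{2nr}\,\Phi\big(G(e^{-nr})\big)\,dr .$$

For fixed $r>R$, Theorem 2 gives $MG(e^{-nr})\to0$. Hence $2\Phi(G)=(1+o(1))(M-1)G^2$. Since $\Omega$ is open, Proposition 8 and Fatou's lemma bound the contribution from below by
$$(M-1)\,n\,(n/2\pi)^k\Big(\int\sigma_{q,r}(\Omega)^2dr-o(1)\Big).$$

We have $n^{1+k-d'}=n^{-(|\mathcal Y|-1)}$, which is the volume of one grid cube of column types. A second application of Fatou's lemma, now in $q$, gives
$$\liminf_n\mathcal L_n\ge e^{-2\varepsilon}(2\pi)^{-k}\iint\sigma_{q,r}(\Omega)^2\,dr\,dq .$$

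Compare this with (11), noting that $(\pi n)^{k/2}(2\pi)^{-k}=(n/4\pi)^{k/2}$. Let $\Omega$ increase to $\mathcal O\cap\{h<\varepsilon\}$, which has full $\sigma_{q,r}$-measure in $\mathcal O$. Then let $\varepsilon\to0$. ∎

**Completion of the proof of Theorem 3.** If $A_*(R)=0$, Section 6 already gives the limit. Otherwise take $0<\alpha<A_*(R)$ and
$$\mathcal O=\{V\in\Delta^\circ:I(V)>R,\ A(V_Y,I(V))>\alpha\}.$$
By continuity of $A$, this set is open and meets $\mathcal V$. Each $\sigma_{q,r}(\mathcal O)$ is either zero or greater than $\alpha$. Proposition 10 gives $\liminf\Pi_n(R)/(n/4\pi)^{k/2}\ge\alpha$. Letting $\alpha\uparrow A_*(R)$ matches the bound of Section 6.

Finally, let $\mathcal W$ be an open set of positive channels, and let $W\in\mathcal W$ have critical rate above $R$. The minimizer $V$ of $\mathrm{KL}(V\|P\times W)+I(V)$ is positive, because $I$ is convex when $V_X$ is fixed and the divergence has inward slope $-\infty$ at the boundary. Its Lagrange condition is exactly $W=W_V$.

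So Proposition 10 applies to $\mathcal O=\{V\in\Delta^\circ:I(V)>R,\ W_V\in\mathcal W\}$. The price over $\mathcal W$ is therefore at least $cn^{k/2}$ for large $n$, and Section 6 gives the matching order. ∎

The achievability proof counts ties against the universal decoder, and the converse counts them against ML. Theorem 3 therefore also holds under the tie-as-error convention of [2–4].

## References

1. M. Feder and A. Lapidoth, "Universal decoding for channels with memory," *IEEE Trans. Inf. Theory* 44 (1998).
2. N. Merhav, "Universal decoding for arbitrary channels relative to a given class of decoding metrics," arXiv:1210.6764.
3. N. Elkayam and M. Feder, "A universal decoder relative to a given family of metrics," arXiv:1401.6432.
4. N. Elkayam and M. Feder, "Universal decoding via the pairwise error probability," arXiv:2609.27887.
5. M. Feder and N. Merhav, "Universal composite hypothesis testing: a competitive minimax approach," *IEEE Trans. Inf. Theory* 48 (2002).
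6. J. Rissanen, "Fisher information and stochastic complexity," *IEEE Trans. Inf. Theory* 42 (1996).
7. O. Kosut and L. Sankar, "Asymptotics and non-asymptotics for universal fixed-to-variable source coding," arXiv:1412.4444.
8. S. Yagli, Y. Altuğ and S. Verdú, "Minimax Rényi redundancy," arXiv:1701.01103.
9. Q. Xie and A. R. Barron, "Asymptotic minimax regret for data compression, gambling, and prediction," *IEEE Trans. Inf. Theory* 46 (2000).
10. I. Bárány and D. G. Larman, "Convex bodies, economic cap coverings, random polytopes," *Mathematika* 35 (1988).
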